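\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\X}{\mathbb X}
\newcommand{\N}{\mathbb N}
\newcommand{\e}{\mathbf e}
\newcommand{\x}{\mathbf x}
\newcommand{\one}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Conditional bases in quasi-Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every infinite-dimensional quasi-Banach space with a Schauder basis has a conditional one, so the theorem of Pe{\l}czy\'nski and Singer does not require local convexity. We also study the analogous statement for quasi-greedy bases. It holds in all Banach spaces not containing $c_0$, and it fails in a continuum of Orlicz sequence spaces, whose only quasi-greedy basis is the canonical one.
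\end{abstract}

\maketitle

\section{Introduction}

Let $\X$ be an infinite-dimensional quasi-Banach space, real or complex. By the Aoki--Rolewicz theorem we may assume that its quasi-norm is an $r$-norm for some $0<r\le1$, that is, $\|f+g\|^r\le\|f\|^r+\|g\|^r$. By a \emph{basis} we mean a bounded sequence $\{\x_n\}_{n=1}^\infty$ with dense span whose biorthogonal functionals $\x_n^*$ exist and are uniformly bounded. Two bases are \emph{equivalent} if an isomorphism carries one to the other, term by term. For finite $A\subset\N$ we write
\[
P_Af=\sum_{n\in A}\x_n^*(f)\,\x_n ,
\]
and we call $A$ a \emph{greedy set} for $f$ if $|\x_n^*(f)|\ge|\x_m^*(f)|$ whenever $n\in A$ and $m\notin A$. We shall compare three properties of a basis.
\begin{itemize}
\item It is a \emph{Schauder basis} if $\sup_N\|P_{\{1,\dots,N\}}\|<\infty$.
\item It is \emph{unconditional} if $\sup_A\|P_A\|<\infty$, and \emph{conditional} otherwise.
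\item It is \emph{quasi-greedy} if there is a constant $\mathbf q$ such that $\|P_Af\|\le\mathbf q\|f\|$ for all $f\in\X$ and all greedy sets $A$ for $f$.
\end{itemize}
The last notion is due to Konyagin and Temlyakov \cite{KT}. It is equivalent to the convergence to $f$ of the greedy sums of every $f\in\X$ \cite[Theorem 1]{Wo}. See \cite{AABW} for the general theory in quasi-Banach spaces.

A classical theorem of Pe{\l}czy\'nski and Singer \cite{PS} asserts that every Banach space with a Schauder basis has a conditional Schauder basis. Its proof uses the Hahn--Banach theorem, and Albiac, Ansorena and Berasategui \cite[\S1]{AAB} have recently pointed out that its validity without local convexity is unknown. Our first result settles this problem.

\begin{theorem}\label{th1}
Every infinite-dimensional quasi-Banach space with a Schauder basis has a continuum of mutually non-equivalent normalized conditional Schauder bases.
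\end{theorem}

One may ask for the same conclusion within the class of quasi-greedy bases. Here $c_0$ is an exception, since all its quasi-greedy bases are equivalent to the canonical one \cite{DKK}. We prove one result in each direction.

\begin{theorem}\label{th2}
Let $\X$ have an unconditional basis, some subsequence of which has no further subsequence equivalent to the canonical basis of $c_0$. If $\X$ is a Banach space, or if $\X^*$ does not contain $c_0$, then $\X$ has a continuum of mutually non-equivalent conditional quasi-greedy Schauder bases.
\end{theorem}

\begin{corollary}\label{cor}
Let $\X$ be a Banach space which does not contain $c_0$, for instance a reflexive space. If $\X$ has a quasi-greedy basis, then it has a conditional quasi-greedy basis.
\end{corollary}

For $0<p\le1$ and $a\in\mathbb R$, let $\ell^p(\log\ell)^a$ be the Orlicz sequence space associated with a function that behaves like $t^p\log^a(1/t)$ near $0$.

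\begin{theorem}\label{th3}
Suppose that $0<p<1$ and $a>0$, or that $p=1$ and $a>1$. Then every quasi-greedy basis of $\ell^p(\log\ell)^a$ is equivalent to the canonical basis.
\end{theorem}

Let us compare these statements with earlier work. Conditional quasi-greedy bases were constructed in $\ell^p$, $1<p<\infty$, by Wojtaszczyk \cite{Wo}, and in $\ell^1$ by Dilworth and Mitra \cite{DM}. The main general construction is that of Dilworth, Kalton and Kutzarova \cite{DKK}, developed further in \cite{AADK}. It starts from a complemented subspace with a symmetric basis, and uses the boundedness of its averaging projections. In \cite{AAB} this boundedness was proved for a class of non-locally convex Lorentz spaces, which gave conditional bases in that setting. Tsirelson's space and its convexifications were treated in \cite{AA}.

Theorems \ref{th1} and \ref{th2} need neither a symmetric subspace nor bounded averaging projections. In the proof of Theorem \ref{th2} we attach a projection to the given basis, and use one construction when it is bounded and another when it is not. This covers spaces such as the original space of Tsirelson and $\ell^{1,q}$, $1<q<\infty$; see \S\ref{examples}. We do not settle the case of all Banach spaces containing $c_0$; see \S\ref{questions}.

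Concerning Theorem \ref{th3}, Kalton \cite{Ka} showed that $\ell^p$, $0<p<1$, and many other non-locally convex Orlicz spaces have a unique unconditional basis. Albiac, Ansorena and Wojtaszczyk \cite{AAW} considered the possibility that $\ell^p$ also has a unique quasi-greedy basis, and proved that it does not. Theorem \ref{th3} shows that uniqueness does hold after a logarithmic change of the quasi-norm. To our knowledge these are the first spaces other than $c_0$ with a unique quasi-greedy basis. They are mutually non-isomorphic, because their canonical bases are not equivalent. For $p<1$ the range of $a$ is optimal, by Proposition \ref{tree}.

\section{Preliminary lemmas}

\subsection{Signs and coefficients of comparable size}

The first lemma reduces Theorems \ref{th1} and \ref{th2} to finding a single conditional basis. The idea of changing signs is that of \cite{PS}.

\begin{lemma}\label{signs}
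If $\{\x_n\}$ is a conditional Schauder basis, then there is a continuum of mutually non-equivalent bases of the form $\{\pm\x_n\}$.
\end{lemma}

\begin{proof}
Choose successive intervals $H_k$ and sets $A_k\subset H_k$ with $\|P_{A_k}\|\to\infty$. To each $L\subset\N$ associate the basis obtained by changing the signs on $\bigcup_{k\in L}A_k$. If the bases associated with $L$ and $L'$ are equivalent, then the operator $S$ which changes the signs on $\bigcup_{k\in L\triangle L'}A_k$ is bounded. Since $P_{A_k}=\frac12P_{H_k}(I-S)$ for $k\in L\triangle L'$, the set $L\triangle L'$ is finite. There is a continuum of subsets of $\N$ modulo finite sets.
\end{proof}

The next lemma is a weak form of a known inequality for quasi-greedy bases; see \cite{DKKT,AABW}. We include the short proof.

\begin{lemma}\label{window}
Let $\{\x_n\}$ be quasi-greedy. There are $\lambda>1$ and $C>0$ such that, for $f\in\X$, $t>0$ and $\Lambda=\{n:t\le|\x_n^*(f)|<\lambda t\}$,
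\[
t\,\Big\|\sum_{n\in\Lambda}\theta_n\x_n\Big\|\le C\|f\|\qquad\text{whenever }|\theta_n|\le1 .
\]
\end{lemma}

\begin{proof}
The set $\Lambda$ is finite, since $\x_n^*(f)\to0$. Let $g=\sum_{n\in\Lambda}\eps_n\x_n$, where $\eps_n$ is the sign of $\x_n^*(f)$. Every subset of $\Lambda$ is greedy for $g$. Expanding in base $2$ the positive and negative parts of the real and imaginary parts of $\theta_n/\eps_n$, we obtain
\begin{equation}\label{ucc}
\Big\|\sum_{n\in\Lambda}\theta_n\x_n\Big\|\le C_0\|g\|,\qquad C_0=\mathbf q\Big(\frac4{2^r-1}\Big)^{1/r}.
\end{equation}
Define $\lambda$ by $((\lambda-1)C_0)^r=\frac12$. Then \eqref{ucc} gives $\|P_\Lambda f-tg\|^r\le\frac12\|tg\|^r$. As $P_\Lambda f$ is a difference of two greedy sums,
\[
\|tg\|^r\le2\|P_\Lambda f\|^r\le4\mathbf q^r\|f\|^r .
\]
A second application of \eqref{ucc} finishes the proof.
\end{proof}

\subsection{Rank one changes of basis}

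If $\X$ has an unconditional basis, then after renorming and normalizing we may regard $\X$ as a \emph{sequence lattice}. This means that the unit vectors $\e_j$ form a normalized basis, and that $\|x\|\le\|y\|$ whenever $|x|\le|y|$ coordinatewise. In particular $\|x\|_\infty\le\|x\|$ and $\|\e_j^*\|=1$. We write $R_A$ for the restriction of a sequence to $A$, and $\one_A=\sum_{j\in A}\e_j$. We identify a functional $v$ with the sequence $\{v(\e_j)\}$, and $u\otimes v$ denotes the operator $x\mapsto v(x)u$.

\begin{lemma}\label{shear}
Let $\X$ be a sequence lattice all of whose Schauder bases are unconditional. Then there are $N$ and $K\ge1$ such that
\begin{equation}\label{H}
\Big\|\sum_k u_k\otimes v_k\Big\|\le K
\end{equation}
for all finite families of vectors $u_k$ and functionals $v_k$ with the following properties: they have norm at most $1$ and finite supports in $(N,\infty)$, the $u_k$ are pairwise disjoint, and the $v_k$ are pairwise disjoint.
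\end{lemma}

\begin{proof}
Consider first families in which, in addition, every $u_k$ is disjoint from every $v_l$. If the assertion fails for these, we can find such families, supported on successive intervals, for which the norms in \eqref{H} tend to infinity. Enumerate all their pairs as $(u_k,v_k)$, $k\ge1$. Choose a partition of $\N$ into finite sets $I_k\supset\supp u_k\cup\supp v_k$.

Since $v_k(u_k)=0$, the operator $T_k=I+u_k\otimes v_k$ has inverse $I-u_k\otimes v_k$. Both have norm at most $2^{1/r}$ and preserve the span of $\{\e_j\}_{j\in I_k}$. Put $\x_j=T_k\e_j$ for $j\in I_k$, and list these vectors one set $I_k$ after another. They span $c_{00}$, and their partial sum projections have the form
\[
R_{I_1\cup\dots\cup I_{k-1}}+T_kR_AT_k^{-1}R_{I_k},\qquad A\subset I_k .
\]
Hence $\{\x_j\}$ is a Schauder basis, and by hypothesis it is unconditional. If $F$ is finite and $V=\bigcup_{k\in F}\supp v_k$, the corresponding projection for this basis is
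\[
P_V=R_V+\sum_{k\in F}u_k\otimes v_k .
\]
The last sum is therefore bounded independently of $F$, a contradiction.

For a general family, choose distinct indices $n_k>N$ outside all the supports. Then
\[
\sum_ku_k\otimes v_k=\Big(\sum_ku_k\otimes\e_{n_k}^*\Big)\Big(\sum_k\e_{n_k}\otimes v_k\Big),
\]
and the first part applies to both factors.
\end{proof}

\subsection{Diffuse functionals}

We say that a sequence lattice \emph{has diffuse functionals} if for all $N\in\N$, $H\ge1$ and $\eps>0$ there is a functional $v\ge0$, with finite support in $(N,\infty)$, such that $\|v\|=1$ and
\[
v(\one_B)\le\eps\qquad\text{for every finite $B$ with }\|\one_B\|\le H .
\]

\begin{lemma}\label{diffuse}
Let $\X$ be a sequence lattice such that $\X^*$ does not contain $c_0$. Suppose that, for some infinite $L\subset\N$, no subsequence of $\{\e_j\}_{j\in L}$ is equivalent to the canonical basis of $c_0$. Then $\X$ has diffuse functionals.
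\end{lemma}

\begin{proof}
Suppose that the definition fails for some $N,H,\eps$. We may assume that $L\subset(N,\infty)$. The family
\[
\F=\{B\subset L: B\text{ finite},\ \|\one_B\|\le H\}
\]
is stable under taking subsets. If an infinite set $B$ were in its closure in $\{0,1\}^L$, all finite subsets of $B$ would be in $\F$, and $\{\e_j\}_{j\in B}$ would be equivalent to the basis of $c_0$. So $\F$ is a countable compact space.

If $v$ has finite support in $L$, then $Jv(B)=v(\one_B)$ is a continuous function on $\F$, and $\|Jv\|_\infty\le H\|v\|$. Splitting $B$ according to the signs of the real and imaginary parts of $v$, we also have
\[
4\|Jv\|_\infty\ge\sup_{B\in\F}|v|(\one_B)\ge\eps\big\||v|\big\|=\eps\|v\| .
\]
Thus the closed span of $\{\e_j^*\}_{j\in L}$ embeds in $C(\F)$. By a theorem of Pe{\l}czy\'nski and Semadeni \cite{PSe}, every infinite-dimensional closed subspace of $C(\F)$, with $\F$ countable and compact, contains $c_0$. This contradicts the hypothesis on $\X^*$.
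\end{proof}

\section{Proofs of the theorems}

\subsection{Proof of Theorem \ref{th1}}

We shall reduce the problem to Zippin's characterization of $c_0$ and $\ell^q$ by constant coefficient blocks \cite{Zi}; see \cite{AL} for its quasi-Banach version. The difficulty is that averaging functionals need not be bounded. We show that either they are bounded, or $\X\subset\ell^1$.

By Lemma \ref{signs}, it suffices to reach a contradiction from the assumption that all Schauder bases of $\X$ are unconditional. We may take $\X$ to be a sequence lattice, and apply Lemma \ref{shear}. The assumption passes to the closed span of $\{\e_j\}_{j>N}$, so we may suppose that $N=0$. Taking $u_k=\e_{\pi(k)}$ and $v_k=\e_k^*$ in \eqref{H}, we see that the permutations $\pi$ act as uniformly bounded operators. After replacing the $r$-norm by its supremum over all permutations, and enlarging $K$, we may assume that they are isometries. Put $\varphi(n)=\|\one_{\{1,\dots,n\}}\|$.

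For $x,y\in c_{00}$, let $x\times y$ denote the array $(x_iy_j)$, arranged as a sequence. Applying \eqref{H} with $v_k=\e_k^*$, and with disjoint copies of $y/\|y\|$ as the $u_k$, gives
\begin{equation}\label{tensor}
\|x\times y\|\le K\|x\|\,\|y\| .
\end{equation}

\smallskip\noindent
\emph{Case 1: $\|x\|_1\le C\|x\|$ for all $x\in c_{00}$.} Let $d_1=\e_1$ and $d_n=\e_n-\e_{n-1}$ for $n\ge2$. The $m$-th partial sum of $x\in c_{00}$ in this system is
\[
\sum_{j<m}x_j\e_j+\Big(\sum_{j\ge m}x_j\Big)\e_m ,
\]
so $\{d_n\}$ is a Schauder basis. It is conditional, because $\sum_{n\le2m}d_n=\e_{2m}$, while $\|\sum_{n\le m}d_{2n}\|\ge2m/C$. This is a contradiction.

\smallskip\noindent
\emph{Case 2: there is no such $C$.} Choose $w\in c_{00}$ with $\|w\|=1$ and $\|w\|_1\ge2K$, and let $s=|\supp w|$. The $m$-fold product $w\times\dots\times w$ has quasi-norm at most $K^m$, by \eqref{tensor}, and $\ell^1$-norm at least $(2K)^m$. The moduli of its nonzero coordinates take at most $(m+1)^s$ values. Hence some value $h$ is taken $n$ times, where
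\[
nh\ge\frac{(2K)^m}{(m+1)^s}\qquad\text{and}\qquad h\varphi(n)\le K^m .
\]
So $\varphi(n)/n\le(m+1)^s2^{-m}$. Taking $m$ large, we find an integer $b\ge2$ with $K\varphi(b)\le b/2$. By \eqref{tensor},
\begin{equation}\label{urp}
\varphi(bn)\le\tfrac b2\,\varphi(n),\qquad n\ge1 .
\end{equation}

This is the upper regularity property of \cite{DKKT}, and we use it in the usual way. There are at most $nb^{-i}$ integers $j$ with $nb^{-i-1}<j\le nb^{-i}$, and each satisfies $\varphi(n)\le(b/2)^{i+1}\varphi(j)$. Summing over $i\ge0$,
\[
\sum_{j=1}^n\frac1{\varphi(j)}\le\frac{bn}{\varphi(n)} .
\]
The $j$-th largest coordinate of $x$ has modulus at most $\|x\|/\varphi(j)$. Therefore, for $|A|=n$, the vector and the functional
\[
u_A=\frac{\one_A}{\varphi(n)},\qquad v_A=\frac{\varphi(n)}n\sum_{j\in A}\e_j^*
\]
satisfy $\|u_A\|=v_A(u_A)=1$ and $\|v_A\|\le b$. Let $A_k$ be disjoint nonempty finite sets. Applying \eqref{H} to the pairs $(u_{A_k},\e_k^*)$, and to the pairs $(\e_k,v_{A_k}/b)$, we obtain
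\begin{equation}\label{homog}
K_1^{-1}\|x\|\le\Big\|\sum_kx_ku_{A_k}\Big\|\le K_1\|x\|,\qquad x\in c_{00},
\end{equation}
with $K_1=bK$.

The rest is Zippin's argument. By \eqref{homog},
\[
K_1^{-1}\varphi(m)\varphi(n)\le\varphi(mn)\le K_1\varphi(m)\varphi(n).
\]
Fekete's lemma along the powers of $2$ and the monotonicity of $\varphi$ show that $\alpha=\lim_n\log\varphi(n)/\log n$ exists. Comparing $\varphi(n^k)$ with $\varphi(n)^k$ and letting $k\to\infty$, we get $K_1^{-1}n^\alpha\le\varphi(n)\le K_1n^\alpha$. By \eqref{urp}, $0\le\alpha<1$.

If $\alpha=0$, then $\X=c_0$. Otherwise let $q=1/\alpha$. For a finite sequence $x_k=n_k^\alpha$ with $n_k\in\N$, take $|A_k|=n_k$ in \eqref{homog}. This gives
\[
\|x\|\approx\varphi\Big(\sum_kn_k\Big)\approx\|x\|_q ,
\]
with constants depending only on $K_1$. By homogeneity and continuity the same holds for all $x\in c_{00}$, so $\X=\ell^q$ with $1<q<\infty$. In both cases $\X$ is isomorphic to a Banach space, and has a conditional Schauder basis by \cite{PS}. This contradiction proves the theorem. \qed

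\subsection{Proof of Theorem \ref{th2}}

The main step is the following proposition. When the projection $Q$ below is bounded, the construction is a version of the method of \cite{DKK}, with diffuse functionals in place of averages.

\begin{proposition}\label{main}
A sequence lattice with diffuse functionals has a conditional quasi-greedy Schauder basis.
\end{proposition}

\begin{proof}
\emph{Step 1: choice of the blocks.} We construct successive finite intervals $I_k$ covering $\N$, numbers $1=t_0>t_1>\dots$ tending to $0$, and nonnegative $u_k\in\X$, $v_k\in\X^*$ supported in $I_k$, such that
\begin{gather}
\|v_k\|=v_k(u_k)=1,\qquad\|u_k\|\le2,\qquad\|u_k\|_\infty\le2^{-k}t_{k-1},\label{b1}\\
v_k(\one_B)\le2^{-k}\quad\text{if}\quad\|\one_B\|\le2/t_{k-1},\label{b2}\\
t_k\|\one_{I_k}\|\le2^{-k}.\label{b3}
\end{gather}
Given the previous choices, take $v_k$ from the definition of diffuse functionals, supported beyond $I_{k-1}$, with $H=2^{k+1}/t_{k-1}$ and $\eps=2^{-k}$. Let $u\ge0$ be supported in $\supp v_k$, with $\|u\|=v_k(u)=1$. The set $B=\{j:u(j)\ge1/H\}$ satisfies $\|\one_B\|\le H$, so $v_k(R_Bu)\le\frac12$. Then
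\[
u_k=\frac{u-R_Bu}{v_k(u-R_Bu)}
\]
satisfies \eqref{b1}. Let $I_k$ be a next interval containing $\supp v_k$, and put $t_k=2^{-k}t_{k-1}/\|\one_{I_k}\|$.

\smallskip\noindent
\emph{Step 2: the basis.} Consider the projection $Q=\sum_ku_k\otimes v_k$ on $c_{00}$.
\begin{itemize}
\item[(a)] If $Q$ is bounded, it extends to a projection of $\X$ onto the closed span $Z$ of $\{u_k\}$. By Theorem \ref{th1}, $Z$ has a normalized conditional Schauder basis $\{w_k\}$.
\item[(b)] If $Q$ is unbounded, put $w_k=2u_k$.
\end{itemize}
In both cases define, for $c\in c_{00}$,
\[
Dc=c-Qc+\sum_kv_k(c)w_k,\qquad\x_j=D\e_j .
\]
Below, $C$ denotes constants independent of the vectors and sets involved. As $\{w_k-u_k\}$ is bounded,
\begin{equation}\label{up}
\|Dy\|^r\le\|y\|^r+C\sum_k|v_k(y)|^r .
\end{equation}
In particular, $\|Dy\|\le C\|y\|$ if $y$ is supported in a single $I_k$.

Let $J_m=I_1\cup\dots\cup I_m$ and $J_0=\emptyset$. We claim that
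\begin{equation}\label{blocks}
\|DR_{J_m}c\|\le C\|Dc\| ,
\end{equation}
and that each $c\in c_{00}$ can be written as
\begin{equation}\label{split}
c=h+\sum_ks_ku_k,\qquad\text{with}\quad\|h\|,\ |s_k|,\ \|R_{I_k}c\|\le C_1\|Dc\| .
\end{equation}
In case (a), take $h=c-Qc$ and $s_k=v_k(c)$. Then $h=(I-Q)Dc$ and $\sum_ks_kw_k=QDc$, which gives the bounds for $h$ and $s_k$. Moreover $DR_{J_m}c=R_{J_m}h+\sum_{k\le m}s_kw_k$, which gives \eqref{blocks}. In case (b) we have $D=I+Q$, which commutes with $R_{J_m}$, and we take $h=Dc$ and $s_k=-v_k(c)=-\frac12v_k(Dc)$. In both cases, the bound for $R_{I_k}c=R_{I_k}h+s_ku_k$ follows from the other two.

By \eqref{up} and \eqref{split}, the $\x_j$ are bounded and $|c_j|\le C_1\|Dc\|$. Their span contains every $w_k=Du_k$ and every $c-Qc=D(c-Qc)$, so it is dense. Thus $\{\x_j\}$ is a basis, and $P_ADc=DR_Ac$. An initial interval of $\N$ is the union of some $J_m$ and a subset of $I_{m+1}$. So \eqref{up}, \eqref{blocks} and \eqref{split} show that it is a Schauder basis.

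\smallskip\noindent
\emph{Step 3: the basis is quasi-greedy.} A greedy set for $f$ is also greedy for its sufficiently long partial sums, so it is enough to consider $f=Dc$ with $c\in c_{00}$. Normalize so that $C_1\|Dc\|=1$. Let $\Gamma\ne\emptyset$ be a greedy set and $t=\min_\Gamma|c_j|\le1$. If $t=0$, then $P_\Gamma f=f$. Otherwise choose $m\ge1$ with $t_m<t\le t_{m-1}$, and write
\begin{equation}\label{four}
R_\Gamma c=R_{J_{m-1}}c-\sum_{k<m}R_{I_k\setminus\Gamma}c+R_{I_m\cap\Gamma}c+y,\qquad y=R_{\Gamma\setminus J_m}c .
\end{equation}
We bound the image under $D$ of each term. For the first we use \eqref{blocks}. For the third we use \eqref{up} and \eqref{split}. If $k<m$, then $|c_j|\le t\le t_k$ outside $\Gamma$. So \eqref{up} and \eqref{b3} give $\|DR_{I_k\setminus\Gamma}c\|\le C2^{-k}$, which takes care of the second term.

Finally, let $k>m$ and $j\in\Gamma\cap I_k$. By \eqref{b1},
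\[
|c_j|\ge t>t_{k-1}\ge2|s_ku_k(j)|,\qquad\text{and hence}\qquad|h_j|\ge\tfrac12|c_j|\ge\tfrac12t_{k-1}.
\]
It follows that $\|y\|\le2\|h\|\le2$ and that $\|\one_{\Gamma\cap I_k}\|\le2/t_{k-1}$. By \eqref{b2},
\[
|v_k(y)|\le v_k(\one_{\Gamma\cap I_k})\le2^{-k}.
\]
Since $v_k(y)=0$ for $k\le m$, \eqref{up} yields $\|Dy\|\le C$. Thus \eqref{four} gives $\|P_\Gamma f\|\le C$.

\smallskip\noindent
\emph{Step 4: the basis is conditional.} In case (a), the vectors $w_k=Du_k$ form a conditional block basis of $\{\x_j\}$, and we are done.

In case (b), suppose that $\{\x_j\}$ is unconditional. The numbers $v_k(\e_j)u_k(j)$ lie in $[0,2^{-k}]$. Choosing signs one at a time, we find a diagonal operator $S$ with entries $\pm1$ such that $|v_k(Su_k)|\le2^{-k}$ for all $k$. Then $QSQ=\sum_kv_k(Su_k)\,u_k\otimes v_k$ is bounded. On $c_{00}$ we have $D^{-1}=I-\frac12Q$, and
\[
DSD^{-1}=S+QS-\tfrac12SQ-\tfrac12QSQ
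\]
is a change of signs in the basis $\{\x_j\}$, so it is bounded. Hence $T=QS-\frac12SQ$ is bounded. But $2T+STS=\frac32QS$, so $Q$ is bounded, a contradiction.
\end{proof}

We now prove Theorem \ref{th2}. Changes of signs preserve quasi-greediness, so by Lemma \ref{signs} one basis suffices. If $\X^*$ does not contain $c_0$, apply Lemma \ref{diffuse} and Proposition \ref{main}.

If $\X$ is a Banach space and $\X^*$ contains $c_0$, then $\X$ contains a complemented copy of $\ell^1$, by a theorem of Bessaga and Pe{\l}czy\'nski \cite{BP}. So $\X$ is isomorphic to $\X\oplus\ell^1$. The space $\ell^1$ has a conditional quasi-greedy Schauder basis, by \cite{DM} or Proposition \ref{tree} below. Interlace it with the unconditional basis of $\X$. A greedy set for $(f,g)$ splits into greedy sets for $f$ and $g$, so the resulting conditional Schauder basis is quasi-greedy. \qed

\smallskip
Corollary \ref{cor} follows, since the given quasi-greedy basis either is conditional or satisfies the hypothesis of Theorem \ref{th2}.

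\subsection{Proof of Theorem \ref{th3}}

We describe the space as $\ell_M$, where
\begin{equation}\label{M}
M(t)=t^p\big(1+\kappa\log_+(1/t)\big)^a,\qquad M(0)=0,
\end{equation}
and $\kappa=p/a$. Put $\rho(x)=\sum_jM(|x_j|)$ and $\|x\|=\inf\{s>0:\rho(x/s)\le1\}$. The function $M$ is increasing, and $M(t)/t$ is non-increasing and tends to infinity as $t\to0$. In particular $M$ is subadditive. Moreover $M(st)\le M(s)M(t)$ for all $s,t\ge0$, and
\begin{gather}
M(st)\le\omega(\eta)M(s)M(t)\quad\text{for }s,t\le\eta<1,\qquad\lim_{\eta\to0}\omega(\eta)=0,\label{strict}\\
\int_0^1\frac{ds}{M(s)}<\infty .\label{dini}
\end{gather}
In \eqref{strict} one can take $\omega(\eta)=2^a(1+\kappa\log(1/\eta))^{-a}$.

Thus $\rho(x-y)$ is a complete metric giving the topology of $\ell_M$, and a set is bounded if and only if $\rho$ is bounded on it. Also, any bounded sequence $\{y_k\}$ defines a bounded operator $U$ on $\ell_M$, with $U\e_k=y_k$ and
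\begin{equation}\label{columns}
\rho(Ux)\le\rho(x)\sup_k\rho(y_k).
\end{equation}

Let $\{\x_n\}$ be a quasi-greedy basis. By \eqref{columns}, $A\e_n=\x_n$ defines a bounded operator. It is injective, because $\x_n^*(Ac)=c_n$. By the open mapping theorem, we only have to show that $A$ is onto. Put
\[
\alpha_{kn}=\e_k^*(\x_n),\qquad\beta_{nk}=\x_n^*(\e_k).
\]
These numbers are uniformly bounded. Below, $C$ denotes constants depending only on $M$ and the basis. Steps 1 and 2 follow the large coefficient technique of \cite{KLW}, which was applied to quasi-greedy bases in \cite{AABe}.

\smallskip\noindent
\emph{Step 1: large coefficients.} We have $1=\x_n^*(\x_n)=\sum_k\alpha_{kn}\beta_{nk}$, and $\sum_k|\alpha_{kn}|\le C\rho(\x_n)\le C$. The terms with $|\alpha_{kn}|<\delta$ contribute at most $C\delta/M(\delta)$, and those with $|\beta_{nk}|<\delta$ contribute at most $C\delta$. So there is $\delta>0$ such that for each $n$ we can choose $k(n)$ with
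\[
|\alpha_{k(n),n}|\ge\delta,\qquad|\beta_{n,k(n)}|\ge\delta .
\]
Let $\lambda$ be as in Lemma \ref{window}, and set
\[
\Lambda_k(t)=\{n:t\le|\beta_{nk}|<\lambda t\}.
\]
Apply that lemma to $f=\e_k$, with $\theta_n=\overline{\alpha_{kn}}/|\alpha_{kn}|$ if $k(n)=k$ and $\theta_n=0$ otherwise. Looking at the $k$-th coordinate, we get
\[
t\delta\,\big|\{n\in\Lambda_k(t):k(n)=k\}\big|\le C .
\]
The set $\{n:k(n)=k\}$ is covered by a bounded number of sets $\Lambda_k(t)$ with $t\ge\delta$. Hence the map $n\mapsto k(n)$ is at most $m$-to-one, for some $m$.

\smallskip\noindent
\emph{Step 2: small coefficients.} Let $\Lambda=\Lambda_k(t)$, and consider $\sum_{n\in\Lambda}\eps_n\x_n$ with independent random signs. For $n\in\Lambda$, changing $\eps_n$ moves the coordinate $k(n)$ of this sum by at least $2\delta$. So this coordinate has modulus at least $\delta$ with probability at least $\frac12$. Therefore, for some choice of signs, at least $|\Lambda|/(2m)$ coordinates have modulus at least $\delta$.

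By Lemma \ref{window}, $|\Lambda|M(\delta t)\le C$. Since $M(t)\le M(1/\delta)M(\delta t)$, we obtain
\begin{equation}\label{count}
|\Lambda_k(t)|\le C/M(t).
\end{equation}
Summing over the sets $\Lambda_k(\lambda^{-i}t)$, $i\ge1$,
\begin{equation}\label{tail}
\sum_{n:\,|\beta_{nk}|<t}|\beta_{nk}|\le C\sum_{i\ge1}\frac{\lambda^{-i}t}{M(\lambda^{-i}t)}\le C\int_0^t\frac{ds}{M(s)} .
\end{equation}

\smallskip\noindent
\emph{Step 3: inversion.} Fix $t>0$, and let
\[
y_k=\sum_{n:\,|\beta_{nk}|\ge t}\beta_{nk}\e_n,\qquad z_k=\e_k-Ay_k .
\]
The vector $Ay_k$ is a greedy sum of $\e_k$, so $\rho(z_k)\le C_2$, with $C_2$ independent of $k$ and $t$. The greedy sums of $\e_k$ converge to $\e_k$ \cite[Theorem 1]{Wo}, so
\[
z_k(j)=\sum_{n:\,|\beta_{nk}|<t}\beta_{nk}\alpha_{jn}.
\]
By \eqref{tail} and \eqref{dini}, the number $\eta=\sup_k\|z_k\|_\infty$ tends to $0$ with $t$. Choose $t$ so that $\eta<1$ and $\omega(\eta)C_2^2\le\frac12$.

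For this $t$, the sequence $\{y_k\}$ is bounded, by \eqref{count}. So $B\e_k=y_k$ and $E\e_k=z_k$ define bounded operators, and $AB=I-E$. By \eqref{strict},
\[
\rho(E^2\e_k)\le\sum_j\sum_iM\big(|z_k(j)|\,|z_j(i)|\big)\le\omega(\eta)C_2^2\le\tfrac12 .
\]
Then \eqref{columns} gives $\rho(E^2x)\le\frac12\rho(x)$ for all $x$. Hence $\sum_{i\ge0}E^{2i}x$ converges, and $I-E^2$ is onto. Since $I-E^2=AB(I+E)$, the operator $A$ is onto. \qed

\begin{remark}
Step 3 is similar to proofs of Wiener's lemma in weighted convolution algebras. It is the only place where \eqref{strict} is used, and \eqref{strict} fails for $M(t)=t^p$.
\end{remark}

\section{Examples}\label{examples}

\subsection{The original space of Tsirelson}

The space $T^*$ is reflexive and has an unconditional basis, but contains no symmetric basic sequence; see \cite{CS}. So the construction in \cite{DKK} does not apply to it. By Theorem \ref{th2}, $T^*$ has a continuum of mutually non-equivalent conditional quasi-greedy Schauder bases.

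\subsection{Symmetric sequence spaces}

\begin{proposition}\label{sym}
Let $\X$ be a sequence lattice whose quasi-norm is invariant under permutations. If $\X\ne c_0$ and $\X\not\subset\ell^1$, then $\X$ has a conditional quasi-greedy Schauder basis.
\end{proposition}

\begin{proof}
Since $\X\ne c_0$, the condition $\|\one_B\|\le H$ bounds $|B|$. Since $\X\not\subset\ell^1$, the norm of $\sum_{j\in A}\e_j^*$ tends to infinity with $|A|$. Normalizing these functionals, we see that $\X$ has diffuse functionals. Now apply Proposition \ref{main}.
\end{proof}

This includes the Lorentz spaces $\ell^{1,q}$, $1<q<\infty$, whose averaging projections are unbounded \cite[\S2]{AAB}.

\subsection{The spaces $\ell^p(\log\ell)^a$ with $a\le0$}

The next proposition shows that, for $0<p<1$, the space $\ell^p(\log\ell)^a$ has a unique quasi-greedy basis if and only if $a>0$. The case $a=0$ is due to \cite{DM,AAW}, and we adapt the Lindenstrauss-type basis used there.

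\begin{proposition}\label{tree}
If $0<p<1$ and $a\le0$, or if $p=1$ and $a=0$, then $\ell^p(\log\ell)^a$ has a conditional quasi-greedy Schauder basis.
\end{proposition}

\begin{proof}
Take $M$ as in \eqref{M}, with $\kappa>0$ and $\kappa|a|\le1-p$. Then $M$ is increasing and subadditive, and $M(st)\le s^pM(t)$ for $s\le1$. Again a set is bounded if and only if $\rho$ is bounded on it.

Index the coordinates by a disjoint union of full binary trees, one of each finite depth. List them tree by tree, with parents before children. Let $h=2^{-1/p}$. Put $\x_n=\e_n-h(\e_{n'}+\e_{n''})$ if $n$ has children $n',n''$, and $\x_n=\e_n$ if $n$ is a leaf. These vectors span $c_{00}$. If $f=\sum c_n\x_n$ is a finite sum and $n^-$ denotes the parent of $n$, then $f_n=c_n-hc_{n^-}$, where $c_{n^-}=0$ for a root. In particular $\|c\|_\infty\le2\|f\|_\infty$, so $\{\x_n\}$ is a basis.

Let $\Gamma$ be a greedy set or an initial interval, and let $g=P_\Gamma f$. In either case, $|c_{n^-}|\le|c_n|$ whenever $n\in\Gamma$ and $n^-\notin\Gamma$. For such $n$ we have $|g_n|=|c_n|\le2|f_n|$. For the other $n\in\Gamma$ we have $g_n=f_n$. Outside $\Gamma$, $g_n$ vanishes unless $n^-\in\Gamma$, and in that case
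\[
g_n=-hc_{n^-}=-\sum_vh^{d(v,n)}g_v .
\]
Here $d$ is the distance in the tree, and $v$ runs over the ancestors of $n$ joined to $n^-$ by a path inside $\Gamma$. For fixed $v$, the corresponding $n$ are pairwise incomparable descendants of $v$, so $\sum_n2^{-d(v,n)}\le1$. As $M(h^dt)\le2^{-d}M(t)$, we get
\[
\sum_{n\notin\Gamma}M(|g_n|)\le\sum_{v\in\Gamma}M(|g_v|)\le2\rho(f).
\]
Thus $\rho(g)\le4\rho(f)$, and $\{\x_n\}$ is a quasi-greedy Schauder basis.

To see that it is conditional, let $l$ be large and even, and put $s=l^{-a/p}$. Then $2^iM(sh^i)\approx1$ for $l\le i\le2l$. In the tree of depth $2l$, let $c_n=sh^i$ at the nodes of level $i$, for $l\le i<2l$, and $c_n=0$ elsewhere. The vector $f=\sum c_n\x_n$ is supported on the levels $l$ and $2l$, and $\rho(f)\approx1$. If $A$ is the union of the even levels, then $P_Af$ has coordinates of modulus $sh^i$ on each level $l\le i<2l$. So $\rho(P_Af)\approx l$.
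\end{proof}

\section{Open questions}\label{questions}

Corollary \ref{cor} does not cover all Banach spaces that contain $c_0$.

\medskip\noindent
\textbf{Q1:} \emph{Let $\X$ be a Banach space with an unconditional basis, not isomorphic to $c_0$. Must $\X$ have a conditional quasi-greedy basis?}

\medskip
By the proof of Theorem \ref{th2}, a counterexample has no diffuse functionals and no complemented copy of $\ell^1$. Moreover, every subsequence of its basis has a further subsequence equivalent to the basis of $c_0$.

The proof of Theorem \ref{th3} uses \eqref{dini}, which fails when $p=1$ and $a\le1$.

\medskip\noindent
\textbf{Q2:} \emph{Does $\ell^1(\log\ell)^a$ have a unique quasi-greedy basis when $0<a\le1$? More generally, which symmetric sequence spaces contained in $\ell^1$ have this property?}

\medskip
By Proposition \ref{sym}, these are the only symmetric sequence spaces other than $c_0$ that can have it.

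\end{document}
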